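\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{bemerk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oH}{\mathring{H}}
\newcommand{\dd}{\,d\mu(\alpha)}
\DeclareMathOperator*{\eosc}{ess\,osc}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{center}
{\bf\Large A short proof of the weak Harnack inequality and of H\"older continuity
for equations with distributed order fractional time derivative}
\end{center}
\begin{center}
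Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
We give a short proof of the theorems of Kubica, Ryszewska and Zacher on diffusion equations
with measurable coefficients and a time derivative of distributed order: the weak Harnack
inequality, for the whole range of exponents, and interior H\"older continuity. The proof
consists of a global maximum estimate, one logarithmic test function and a duality argument.
It needs neither Moser iteration nor the Bombieri--Giusti lemma, and no covering argument.
\end{abstract}

\section{Introduction and main result}

This paper is concerned with the interior regularity of weak solutions to
\begin{equation}\label{MProb}
\partial_t[k*(u-u_0)]-\divv\big(A(t,x)Du\big)=f\quad\mbox{in }\Omega_T=(0,T)\times\Omega .
\end{equation}
The domain $\Omega\subset\R^N$, $N\ge1$, is bounded, $D$ is the spatial gradient, and
$(k*v)(t)=\int_0^tk(t-s)v(s)\,ds$. The kernel is
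\begin{equation}\label{kdef}
k(t)=\int_{(0,1)}\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\dd,\quad t>0,
\end{equation}
with an arbitrary finite nonnegative Borel measure $\mu\neq0$ on $(0,1)$. A Dirac measure gives
the Caputo derivative. In general $\mu$ may have mass arbitrarily close to $0$ and to $1$, and
the equation has no scale invariance.

For a derivative of a single order, the weak Harnack inequality and H\"older continuity are due
to Zacher \cite{base,Zhol}; see Allen, Caffarelli and Vasseur \cite{ACV} for H\"older estimates
when the diffusion is non-local as well. Kubica, Ryszewska and Zacher \cite{KRZ} found the
cylinders adapted to \eqref{kdef} and proved both results when $\mu$ is the sum of finitely many
atoms and an absolutely continuous part. In \cite{KRZ2} they treated more general kernels and
unbounded $f$. The full Harnack inequality fails for $N\ge2$ \cite{DKSZ} and holds for $N=1$
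\cite{RZ}.

The proofs of the weak Harnack inequality in \cite{base,KRZ,KRZ2} share one scheme. Two Moser
iterations are joined by the lemma of Bombieri and Giusti \cite{BG}, which in turn requires weak
$L_1$ bounds for $\log u$. In \cite{KRZ} these come from four separate level set estimates, and
they rest on a delicate lower bound for resolvent kernels, obtained by Laplace inversion. The
proof given here dispenses with all of this. It has three steps.
\begin{enumerate}
\item A global maximum estimate, proved without cut-off functions.
\item A growth lemma: a nonnegative supersolution which is not small in measure is bounded from
below at later times. We need no information on the size of the constant.
\item Duality. A supersolution is approximated from below by solutions of Dirichlet problems
with nonnegative sources. Steps 1 and 2, applied to the \emph{adjoint} problem, compare both
sides of the weak Harnack inequality with the mass of the source.
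\end{enumerate}

Most of the individual devices have a history. Step 1 is the truncation method of De Giorgi and
Stampacchia \cite{St}, adapted to equations with memory in \cite{Za2}. The use of the logarithm
in Step 2 goes back to Nash, Moser \cite{Mo} and Kruzhkov \cite{Kr}; that step also contains a
simple scalar weak Harnack inequality, cf.\ \cite{Zode}, and it places the cut-off function in
the truncation level, as in \cite{CCV,ACV}. For elliptic equations, upper and lower bounds for
potentials by duality are classical \cite{LSW,St,BC}. A comparison of a supersolution with a
minorant also occurs in \cite{AAKT}, where it serves to reach an endpoint exponent after the
elliptic Harnack inequality has been proved by Moser's method. What we add is the observation
that Step 3 leads directly from a qualitative growth lemma to the sharp range of exponents, and
that such a growth lemma needs almost nothing from the kernel.

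We work under the hypotheses of \cite{KRZ}.
\begin{itemize}
\item[{\bf (H1)}] $A:\Omega_T\to\R^{N\times N}$ is measurable and
$\sum_{i,j}|a_{ij}|^2\le\Lambda^2$ a.e.
\item[{\bf (H2)}] For some $\nu>0$ one has $(A\xi|\xi)\ge\nu|\xi|^2$ a.e., for all $\xi\in\R^N$.
\item[{\bf (H3)}] $u_0\in L_2(\Omega)$, $f\in L_2(\Omega_T)$.
\end{itemize}
Let $u\in L_2((0,T);H^1_2(\Omega))$ be such that $k*u$ belongs to $C([0,T];L_2(\Omega))$ and
vanishes at $t=0$. It is called a \emph{weak supersolution} of \eqref{MProb} if
\[
\int_0^T\!\!\int_\Omega\Big(-\eta_t\,[k*(u-u_0)]+(ADu|D\eta)\Big)\,dx\,dt
\ge\int_0^T\!\!\int_\Omega f\eta\,dx\,dt
\]
for all $0\le\eta\in H^1_2((0,T);L_2(\Omega))\cap L_2((0,T);\oH^1_2(\Omega))$ with $\eta(T)=0$,
and a \emph{weak solution} if equality holds. Here $\oH^1_2$ is the closure of $C_0^\infty$ in
$H^1_2$.

The function $k_1(t)=\int_{(0,1)}t^{-\alpha}\dd$ is a decreasing bijection of $(0,\infty)$.
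Following \cite{KRZ}, we define the increasing function $\Phi$ by $k_1(\Phi(r))=r^{-2}$ and put
\begin{align*}
Q_-&=(t_0,\,t_0+\delta\tau\Phi(2r))\times B(x_0,\delta r),\\
Q_+&=(t_0+(2-\delta)\tau\Phi(2r),\,t_0+2\tau\Phi(2r))\times B(x_0,\delta r).
\end{align*}
Let $r^*=r^*(\mu)$ be given by $\Phi(2r^*)=1$, and let
\[
\alpha_*=\sup\supp\mu\in(0,1],\qquad p_*=\frac{2+N\alpha_*}{2+N\alpha_*-2\alpha_*}.
\]
We write $|E|$ for Lebesgue measure, $g^\pm=\max\{\pm g,0\}$ and $p'=p/(p-1)$.

\begin{satz}\label{harnack}
Assume (H1)--(H3) and let $0<p<p_*$, $\delta\in(0,1)$, $\tau>0$. Let $0<r\le r^*$, $t_0\ge0$,
$t_1:=t_0+2\tau\Phi(2r)\le T$ and $B(x_0,r)\subset\Omega$. Suppose that $u$ is a weak
supersolution of \eqref{MProb} in $(0,t_1)\times B(x_0,r)$ which is nonnegative in
$U=(t_0,t_1)\times B(x_0,r)$. Set $u(t,\cdot)=u_0$ for $t\le0$ and
\[
\Theta=\esup_{(t,x)\in U}\Big(f^-(t,x)+\int_{-\infty}^{t_0}|\dot k(t-s)|\,u^-(s,x)\,ds\Big).
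\]
Then, with $C=C(\nu,\Lambda,\delta,\tau,\mu,N,p)$,
\begin{equation}\label{WH}
\Big(\frac1{|Q_-|}\int_{Q_-}u^p\,dx\,dt\Big)^{1/p}\le C\Big(\einf_{Q_+}u+r^2\Theta\Big).
\end{equation}
\end{satz}

If $u_0\ge0$ and $u\ge0$ for all earlier times, then $\Theta=\|f^-\|_{L_\infty(U)}$. Thus
Theorem \ref{harnack} contains Theorems 1.1 and 1.2 of \cite{KRZ}; the exponent there is written
with a number $\gamma_-\le\alpha_*$ in place of $\alpha_*$, and so it does not exceed $p_*$.
The next statement is Theorem 1.3 of \cite{KRZ}.

\begin{satz}\label{holder}
Assume (H1)--(H3), let $u_0$ and $f$ be bounded, and let $u$ be a bounded weak solution of
\eqref{MProb}. If $V\subset\Omega_T$ has distance at least $d>0$ from the parabolic boundary,
then
\[
\|u\|_{C^{0,\ve}(V)}\le C\big(\|u\|_{L_\infty(\Omega_T)}+\|u_0\|_{L_\infty(\Omega)}
+\|f\|_{L_\infty(\Omega_T)}\big),
\]
where $\ve=\ve(\mu,\nu,\Lambda,N)\in(0,1)$ and $C=C(\mu,\nu,\Lambda,N,d)$.
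\end{satz}

Section 2 contains a two-sided kernel bound and elementary facts on weak solutions. Theorem
\ref{harnack} is proved in Section 3 and Theorem \ref{holder} in Section 4. Apart from the
inequalities of Poincar\'e and Gagliardo--Nirenberg, we quote only two textbook results, both
stated in Section 2: the existence of a convolution inverse of $k$, and Lions' form of the
Lax--Milgram lemma.

\section{Preliminaries}

\subsection{Properties of the kernels and cylinders}

Since $\Gamma\ge1$ on $(0,1]$ and $\frac12\le\Gamma\le1$ on $[1,2]$, we have
\begin{equation}\label{kk1}
k(t)\le k_1(t),\qquad tk_1(t)\le(1*k)(t)\le2tk_1(t).
\end{equation}
Moreover, for $0<\sigma\le1$,
\begin{equation}\label{doubling}
k_1(t)\le k_1(\sigma t)\le\sigma^{-1}k_1(t),\qquad\Phi(\sigma r)\le\sigma^2\Phi(r),
\end{equation}
the last inequality because $k_1(\sigma^2\Phi(r))\le(\sigma r)^{-2}$.

The kernel $k$ is locally integrable and completely monotone, and $k(0+)=\infty$. For every
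kernel with these three properties there is a locally integrable, completely monotone $l$ with
$k*l=1$ on $(0,\infty)$, see \cite[Chapter 5, Theorem 5.4]{GLS}. In particular, $l$ is
continuous, strictly positive and nonincreasing.

\begin{lemma}\label{kernel}
Let $0<\gamma<\alpha_*$ and $h_0>0$. There is $C=C(\mu,\gamma,h_0)$ such that
\[
C^{-1}\le hk_1(h)\,l(ht)\le Ct^{\gamma-1}\quad\mbox{for }0<h\le h_0,\ 0<t\le1.
\]
\end{lemma}
\begin{proof}
As $\mu([\gamma,1))>0$ and $h\le h_0$, we have
$\int_{(0,\gamma)}h^{-\alpha}d\mu\le Ch^{-\gamma}\le C\int_{[\gamma,1)}h^{-\alpha}d\mu$. Hence
$k_1(ht)\ge ct^{-\gamma}k_1(h)$. Monotonicity of $l$ gives $l\cdot(1*k)\le k*l=1$, and the upper
bound follows from \eqref{kk1}. For $0<\sigma\le\frac12$ we use the upper bound, \eqref{kk1} and
\eqref{doubling} to get
\[
1=(k*l)(h)\le k(h/2)\int_0^{\sigma h}l(s)\,ds+l(\sigma h)(1*k)(h)
\le C\sigma^\gamma+2hk_1(\sigma h)\,l(\sigma h).
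\]
Fix $\sigma$ with $C\sigma^\gamma\le\frac12$. Then $sk_1(s)l(s)\ge\sigma/4$ for
$s\le\sigma h_0$. On $[\sigma h_0,h_0]$ this function is continuous and positive. Since
$l(ht)\ge l(h)$, the lower bound follows.
\end{proof}

\subsection{The problem on the unit cylinder and a convexity inequality}\label{unit}

Let $B_\rho=B(0,\rho)$, $B=B_1$ and $Q=(0,1)\times B$. From here until the end of Section
\ref{secdual}, $A$ satisfies (H1) and (H2) on $Q$, and instead of \eqref{kdef} we assume only the
following, for some $m\in(1,\infty)$ and $M\ge1$:
\begin{equation}\tag{K}\label{K}
\begin{gathered}
k\in C^1((0,1])\mbox{ is nonnegative and nonincreasing},\\
k*l=1\ \mbox{ and }\ l\ge M^{-1}\mbox{ on }(0,1],\qquad\|l\|_{L_m((0,1))}\le M.
\end{gathered}
\end{equation}
Then $k$ and $l$ have norm at most $M$ in $L_1((0,1))$. Put
\[
X=L_2((0,1);H^1_2(B)),\quad X_0=L_2((0,1);\oH^1_2(B)),\quad\cT=C_0^\infty([0,1)\times B).
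\]
For $v\in X$, $f\in L_2(Q)$ and $F\in L_2(Q;\R^N)$ we write $\cL v\le f+\divv F$ if
\begin{equation}\label{weak}
\int_Q\Big(-\eta_t\,(k*v)+(ADv+F|D\eta)\Big)\le\int_Qf\eta\quad\mbox{for all }0\le\eta\in\cT,
\end{equation}
and similarly with $\ge$ and $=$. Note that $\eta$ need not vanish at $t=0$.

Functions on $(0,1)$ are extended by zero to $t<0$. Let $0\le\rho_\ve\in C_0^\infty((0,\ve))$
have integral one and write $g_\ve=\rho_\ve*g$. The choice $\eta(s,x)=\rho_\ve(t-s)\zeta(x)$ in
\eqref{weak} and density give, for all $t\in(0,1)$ and $0\le\zeta\in\oH^1_2(B)$,
\begin{equation}\label{moll}
\int_B\Big(\zeta\,\partial_t(k*v_\ve)+\big((ADv+F)_\ve|D\zeta\big)\Big)\,dx
\le\int_Bf_\ve\zeta\,dx .
\end{equation}

For $y\in C^1([0,1])$, an integration by parts shows that
\[
\partial_t(k*y)(t)=k(t)y(t)+\int_0^t\big(y(t)-y(t-s)\big)|\dot k(s)|\,ds .
\]
If $H\in C^1(\R)$ is convex and $H(0)=0$, we apply this formula to $y$ and to $H(y)$, compare
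term by term, and obtain the well-known inequality (cf.\ \cite{Za2})
\begin{equation}\label{convex}
\partial_t\big(k*H(y)\big)\le H'(y)\,\partial_t(k*y).
\end{equation}

For $Y,R\in L_1((0,1))$, the inequality $\partial_t(k*Y)\le R$ is always meant in the sense of
distributions on $(-\infty,1)$. It says that $\varpi=R-\partial_t(k*Y)$ is a nonnegative Radon
measure on $[0,1)$. Convolving with $1$ and with $l$, we then find
\begin{equation}\label{scalar}
k*Y\le1*R,\qquad Y=l*R-l*\varpi\le l*R\qquad\mbox{a.e.\ in }(0,1).
\end{equation}

\begin{lemma}\label{chain}
Let $v\in X$ satisfy $\cL v\le f+\divv F$. Let $H$ be convex and nondecreasing, with $H(0)=0$ and
$H'$ Lipschitz. Suppose that either $0\le\chi\in C_0^\infty(B)$, or else $\chi=1$, $H=0$ on
$(-\infty,0]$ and the trace of $v$ on $(0,1)\times\partial B$ is nonpositive. Then, with
$\zeta=\chi H'(v)$,
\[
\partial_t\Big(k*\int_B\chi H(v)\,dx\Big)\le\int_B\Big(f\zeta-(ADv+F|D\zeta)\Big)\,dx .
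\]
\end{lemma}
\begin{proof}
In both cases $\chi H'(v_\ve(t))$ is admissible in \eqref{moll}. By \eqref{convex}, the claim
holds with $v_\ve$, $f_\ve$, $(ADv+F)_\ve$ and $\chi H'(v_\ve)$ in place of $v$, $f$, $ADv+F$ and
$\zeta$. As $\ve\to0$, these four functions converge in $L_2(Q)$, and $H(v_\ve)\to H(v)$ in
$L_1(Q)$. Finally, $\chi H'(v_\ve)$ is bounded in $X$, so its gradient converges to $D\zeta$
weakly in $L_2(Q)$. This allows us to pass to the limit.
\end{proof}

\subsection{The Dirichlet problem and its adjoint}

Let $\check g(t,x)=g(1-t,x)$, and let $\cL'$ be the operator obtained from $\cL$ on replacing $A$
by the transpose of $\check A$. It satisfies the same assumptions as $\cL$. Part (i) of the next
lemma is known \cite{ZWH}; in the form needed here it has a very short proof.

\begin{lemma}\label{dirichlet}
(i) For $0\le b\in L_\infty(Q)$ and $f\in L_2(Q)$ there is $v\in X_0$ with $\cL v=f-bv$.

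(ii) If $v,z\in X_0$, $f,g\in L_2(Q)$, $\cL v=f$ and $\cL'z=g$, then
$\int_Qf\check z=\int_Qv\check g$.
\end{lemma}
\begin{proof}
(i) Lions' lemma \cite[Chapter III, Theorem 1.1]{Li} reads as follows. Let $\cT$ be a subspace of
a Hilbert space $X_0$ and $\cE$ a bilinear form on $X_0\times\cT$ which is continuous in its first
argument and satisfies $\cE(\eta,\eta)\ge c\|\eta\|^2_{X_0}$ on $\cT$, with $c>0$. Then every
bounded linear functional on $X_0$ agrees on $\cT$ with $\cE(v,\cdot)$ for some $v\in X_0$. We
take
\[
\cE(v,\eta)=\int_Q\Big(-\eta_t\,(k*v)+(ADv|D\eta)+bv\eta\Big).
\]
This form is coercive, because \eqref{convex} gives
$-\int_0^1\eta_t\,(k*\eta)\,dt=\int_0^1\eta\,\partial_t(k*\eta)\,dt\ge\frac12(k*\eta^2)(1)\ge0$.

(ii) For solutions, \eqref{moll} is an equality for $\zeta$ of either sign. Use it for $v$ with
$\zeta=z(1-t)$ and for $z$ with $\zeta=v(1-t)$, and integrate over $t$. In both cases the term
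with the time derivative equals $\int_B(\dot\rho_\ve*k*v*z)(1,x)\,dx$, and the elliptic term
tends to $\int_Q(ADv|D\check z)$ as $\ve\to0$. Subtraction gives the claim.
\end{proof}

\section{Proof of the weak Harnack inequality}

We remain in the setting of Section \ref{unit}. Define $\kappa>1$ by
\begin{equation}\label{kappa}
\kappa'=m'+\frac N2,
\end{equation}
and fix $p\in(1,\kappa)$ and $\delta\in(0,1)$. In Sections \ref{secmax}--\ref{secdual}, the
positive constants $c,C$ depend only on $\nu,\Lambda,N,m,M,p,\delta$, and $\|\cdot\|_q$ is the
norm of $L_q(Q)$.

\subsection{A maximum estimate}\label{secmax}

The following estimate will also be our comparison principle.

\begin{prop}\label{max}
Let $w\in X$ have nonpositive trace on $(0,1)\times\partial B$ and satisfy $\cL w\le f+\divv F$.
Then
\[
\esup_Qw\le C\Big(\|f^+\one_{\{w>0\}}\|_{p'}+\|F\one_{\{w>0\}}\|_{2p'}\Big).
\]
\end{prop}
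\begin{proof}
By homogeneity it suffices to show that $w\le C$ if both norms are at most one. For $\lambda\ge0$
let $w_\lambda=(w-\lambda)^+$, $e(\lambda)=|\{w>\lambda\}|$ and
\[
Y(t)=\int_Bw_\lambda^2\,dx,\qquad
S(t)=\int_B\big(2f^+w_\lambda+\nu^{-1}|F|^2\one_{\{w>\lambda\}}\big)\,dx .
\]
Lemma \ref{chain} with $H(y)=((y-\lambda)^+)^2$ and Young's inequality give
$\partial_t(k*Y)\le S-\nu\int_B|Dw_\lambda|^2dx$. By \eqref{scalar},
\[
\nu\|Dw_\lambda\|_2^2\le\int_0^1S\,dt,\qquad\|Y\|_{L_m((0,1))}\le M\int_0^1S\,dt .
\]
Put $\theta=N/(2\kappa')\in(0,1)$. The Gagliardo--Nirenberg inequality states that
$\|w_\lambda(t)\|^2_{L_{2\kappa}(B)}\le C\|Dw_\lambda(t)\|_{L_2(B)}^{2\theta}Y(t)^{1-\theta}$,
and \eqref{kappa} means that $1/\kappa=\theta+(1-\theta)/m$. Therefore, by H\"older's inequality,
\[
\|w_\lambda\|_{2\kappa}^2\le C\int_0^1S\,dt\le C\big(\|w_\lambda\|_p+e(\lambda)^{1/p}\big)
\le C\big(e(\lambda)^{1/(2p)}\|w_\lambda\|_{2\kappa}+e(\lambda)^{1/p}\big).
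\]
The left-hand side is finite, since $S$ is integrable. Thus
$\|w_\lambda\|_{2\kappa}\le Ce(\lambda)^{1/(2p)}$, and
\[
I(\lambda):=\int_\lambda^\infty e(s)\,ds=\|w_\lambda\|_1\le Ce(\lambda)^{1+\beta},\qquad
\beta=\frac1{2p}-\frac1{2\kappa}>0 .
\]
It follows that $I(0)\le C$ and that $(I^{\beta/(1+\beta)})'\le-c$ a.e.\ on $\{I>0\}$. Hence $I$
vanishes at some $\lambda\le C$.
\end{proof}

\subsection{A logarithmic estimate}

Let $\delta'=(1+\delta)/2$ and $a=1-\delta'/2$. We use the three cylinders
\[
K_-=(0,\delta/2)\times B_\delta,\qquad K_0=(1-a,a)\times B_\delta,\qquad
K_+=(1-\delta/2,1)\times B_\delta .
\]
The reflection $t\mapsto1-t$ preserves $K_0$ and interchanges $K_-$ and $K_+$.

\begin{prop}\label{growth}
Let $\vartheta>0$, and let $0\le u\in X$ satisfy $\cL u\ge0$ and
$\int_{K_0}\frac u{1+u}\ge\vartheta$. Then $u\ge c_\vartheta$ a.e.\ in $K_+$, where
$c_\vartheta>0$ depends only on $\vartheta$ and $\nu,\Lambda,N,m,M,p,\delta$.
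\end{prop}
\begin{proof}
Let $n\ge1$ be a large number, on which the constants $C$ below do not depend. Set
\[
v=\Psi(u),\qquad\Psi(y)=\frac1n\log\Big(1+(e^n-1)\frac y{1+y}\Big),\quad y\ge0 .
\]
The function $\Psi$ increases from $0$ to $1$. Concavity of the logarithm gives
$\Psi(y)\ge y/(1+y)$, and concavity of $e^{n\Psi}$ gives $\Psi''\le-n(\Psi')^2$. For
$\psi\in C_0^\infty(B)$ with $0\le\psi\le1$ put $W(t)=\int_B\psi^2v\,dx$. We apply Lemma
\ref{chain} to $-u$, with $\chi=\psi^2$ and $H(y)=-\Psi(-y)$, continued linearly to $y>0$. This
yields
\begin{equation}\label{log}
\begin{split}
\partial_t(k*W)&\ge\int_B\big(\nu n\psi^2|Dv|^2-2\Lambda\psi|D\psi||Dv|\big)\,dx\\
&\ge\frac{\nu n}2\int_B\psi^2|Dv|^2dx-\frac{2\Lambda^2}{\nu n}\int_B|D\psi|^2dx .
\end{split}
\end{equation}

We use \eqref{log} twice. First take $\psi=1$ on $B_{\delta'}$ and integrate in time. Since
$k*W\le M|B|$,
\begin{equation}\label{grad}
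\int_0^1\!\!\int_{B_{\delta'}}|Dv|^2dx\,dt\le\frac Cn .
\end{equation}
Next take $\psi\in C_0^\infty(B_{\delta'})$ with $\psi=1$ on $B_\delta$, and drop the term with
$Dv$. By \eqref{scalar}, $W+\frac Cn(1*l)=l*\varpi$ with a measure $\varpi\ge0$. On the one hand
this gives $\vartheta\le\int_0^aW\,dt\le M\varpi([0,a])$. On the other hand, since
$l\ge M^{-1}$,
\[
W(t)\ge M^{-1}\varpi([0,a])-\frac Cn\ge M^{-2}\vartheta-\frac Cn\quad\mbox{for a.a.\ }t\in(a,1).
\]
Put $\beta=\vartheta/(4M^2|B|)\in(0,1)$ and $\lambda=\Psi^{-1}(\beta)>0$. For large $n$, the
weighted mean $\bar v(t)=W(t)/\int_B\psi^2dx$ is at least $2\beta$ a.e.\ on $(a,1)$. Hence
$|v-\bar v|\ge\beta$ on the set
\[
G=\{u<\lambda\}\cap\big((a,1)\times B_{\delta'}\big).
\]
Poincar\'e's inequality on $B_{\delta'}$ and \eqref{grad} now show that $|G|\le C/(n\beta^2)$.

Finally, fix $\varphi\in C^\infty(\overline Q)$ with $0\le\varphi\le1$ which equals one on $K_+$
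and vanishes outside $(a,1]\times B_{\delta'}$. The function $w=\varphi-u/\lambda$ has
nonpositive lateral trace, and
\[
\{w>0\}\subset G,\qquad\cL w\le k*\varphi_t-\divv(AD\varphi),\qquad
|k*\varphi_t|+|AD\varphi|\le C .
\]
By Proposition \ref{max}, $w\le C|G|^{1/(2p')}\le\frac12$ once $n$ is fixed large enough in terms
of $\vartheta$ and the structural constants. Thus $u\ge\lambda/2$ in $K_+$.
\end{proof}

\subsection{The duality argument}\label{secdual}

\begin{satz}\label{unitharnack}
If $0\le u\in X$ and $\cL u\ge0$, then $\|u\|_{L_p(K_-)}\le C\einf_{K_+}u$.
\end{satz}
\begin{proof}
Let $\lambda\ge0$ be a median of $u$ on $K_0$, so that $E=K_0\cap\{u\le\lambda\}$ and
$K_0\cap\{u\ge\lambda\}$ both have measure at least $|K_0|/2$. If $\lambda>0$, Proposition
\ref{growth} applies to $u/\lambda$ with $\vartheta=|K_0|/4$. So in any case
$\lambda\le C\einf_{K_+}u$, and it remains to prove that
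\begin{equation}\label{goal}
\|u\|_{L_p(K_-)}\le C\lambda .
\end{equation}

{\bf An adjoint solution.} By Lemma \ref{dirichlet}(i) there is $z\in X_0$ with
$\cL'z=\check\one_E$. Proposition \ref{max}, applied to $\pm z$, gives $0\le z\le C$. Testing the
equation with a fixed $\eta\in\cT$ which equals one on $K_0$, we get
\[
\tfrac12|K_0|\le|E|\le C\big(\|k*z\|_2+\|Dz\|_2\big)\le C\|Dz\|_2 .
\]
Lemma \ref{chain} with $H(y)=\frac12(y^+)^2$ and \eqref{scalar} give
$\nu\|Dz\|_2^2\le\int_{K_0}z$. Together these bounds imply $\int_{K_0}\frac z{1+z}\ge c$.
Proposition \ref{growth} for $\cL'$ yields $z\ge c$ in $K_+$, that is,
\begin{equation}\label{zlow}
\check z\ge c\quad\mbox{a.e.\ in }K_- .
\end{equation}

{\bf Approximation from below.} For $j\in\mathbb N$, Lemma \ref{dirichlet}(i) with
$b=j\one_{K_-}$ provides $v_j\in X_0$ such that
\[
\cL v_j=f_j,\qquad f_j:=j\,\one_{K_-}(u-v_j).
\]
We have $\cL(v_j-u)\le f_j$, the lateral trace of $v_j-u$ is nonpositive, and $f_j^+=0$ on
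$\{v_j-u>0\}$. Proposition \ref{max} therefore gives $v_j\le u$, and so $f_j\ge0$. By
\eqref{zlow} and Lemma \ref{dirichlet}(ii),
\begin{equation}\label{mass}
c\|f_j\|_1\le\int_Qf_j\check z=\int_Ev_j\le\int_Eu\le|K_0|\lambda .
\end{equation}
In particular, $\|u-v_j\|_{L_1(K_-)}=\|f_j\|_1/j\to0$ as $j\to\infty$.

{\bf The $L_p$ bound.} Given $g\in L_\infty(Q)$, let $z_g\in X_0$ solve $\cL'z_g=\check g$. Then
$z_g\le C\|g\|_{p'}$ by Proposition \ref{max}. Using $f_j\ge0$ and \eqref{mass}, we obtain
\[
\int_Qv_jg=\int_Qf_j\check z_g\le C\lambda\|g\|_{p'} .
\]
Hence $\|v_j\|_p\le C\lambda$ for all $j$, and Fatou's lemma gives \eqref{goal}.
\end{proof}

\subsection{The final step}

\begin{proof}[Proof of Theorem \ref{harnack}]
We return to the kernel \eqref{kdef}. We may assume that $\Theta<\infty$ and, by H\"older's
inequality, that $1<p<p_*$. Since $p_*'=1/\alpha_*+N/2$, we can fix $\gamma$ and $m$ such that
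\[
\frac1{\alpha_*}<\frac1\gamma<m'<p'-\frac N2 .
\]
Then $t^{\gamma-1}\in L_m((0,1))$, and $p<\kappa$ for the number $\kappa$ in \eqref{kappa}. Let
$h=2\tau\Phi(2r)\le2\tau$ and
\[
\hat u(t,x)=u(t_0+ht,x_0+rx),\qquad\hat k(t)=r^2k(ht),\qquad\hat l(t)=hr^{-2}l(ht)
\]
for $(t,x)\in Q$, and define $\hat A$ like $\hat u$. Clearly $\hat k*\hat l=1$. By
\eqref{doubling}, the number $4r^2k_1(h)=k_1(h)/k_1(\Phi(2r))$ lies between $1$ and $1/(2\tau)$.
So Lemma \ref{kernel} shows that $(\hat k,\hat l)$ satisfies \eqref{K} with $M=M(\mu,\tau,N,p)$.
Let $\cL$ be the operator formed with $\hat k$ and $\hat A$.

We claim that $\cL\hat u\ge-r^2\Theta$. Since $k(\infty)=0$ and $u=u_0$ for negative times, we
have in the sense of distributions on $U$
\[
\partial_t\int_{t_0}^tk(t-s)u(s)\,ds=\partial_t[k*(u-u_0)]
+\int_{-\infty}^{t_0}|\dot k(t-s)|\,u(s)\,ds .
\]
This proves the claim for test functions vanishing near $t=0$. For a general $0\le\eta\in\cT$ we
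use $\chi_j(t)\eta$, where the $\chi_j\ge0$ are smooth and nondecreasing, vanish near $0$, and
increase to $1$ on $(0,1)$. As $\hat u\ge0$, this gives
\[
\int_Q\chi_j\Big(-\eta_t\,(\hat k*\hat u)+(\hat AD\hat u|D\eta)+r^2\Theta\eta\Big)
\ge\int_Q\dot\chi_j\,\eta\,(\hat k*\hat u)\ge0,
\]
and the claim follows as $j\to\infty$.

As in \cite{KRZ}, we remove the right-hand side by means of $\cL(1*\hat l)=1$. Theorem
\ref{unitharnack} applies to $\hat u+r^2\Theta\,(1*\hat l)$. Since $0\le1*\hat l\le M$ and the
change of variables maps $K_\pm$ onto $Q_\pm$, we arrive at \eqref{WH}.
\end{proof}

\begin{bemerk}
If $\mu$ is the Dirac measure at $\alpha$, then $hk_1(h)l(ht)=t^{\alpha-1}/\Gamma(\alpha)$. For
$p$ below the critical exponent of a fixed order $\alpha_0$, the constant in \eqref{WH} is
therefore uniform in $\alpha\in[\alpha_0,1)$. This recovers the robustness as $\alpha\to1$
observed in \cite{KRZ}.
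\end{bemerk}

\section{Proof of the H\"older regularity}

As in \cite{KRZ}, we derive Theorem \ref{holder} from the weak Harnack inequality by an induction
over scales, of the kind familiar from non-local elliptic equations \cite{Si}. We keep the memory
term small by taking consecutive scales far apart.

By linearity we may assume that $|u|,|u_0|,|f|\le\frac12$. Let $C_0\ge1$ be the constant in
\eqref{WH} for $p=1$ and $\delta=\tau=\frac12$, and put
\[
\theta=1-\frac1{2C_0}\ge\frac12,\qquad\sigma=(192\,C_0)^{-1/2}<\frac18 .
\]
Fix $R=R(\mu,d)>0$ with $R\le\min\{1,r^*,d\}$ and $\Phi(R)\le d$. Let $(t_1,x_1)$ be a point of
\[
V_d=[d,T]\times\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge d\}\supset V .
\]
For $j\ge0$ set
\[
r_j=\sigma^jR,\quad h_j=\Phi(r_j),\quad U_j=(t_1-h_j,t_1)\times B(x_1,r_j),\quad
\omega_j=\eosc_{U_j}u,
\]
and let $h_{-1}=\infty$, $\omega_{-1}=1$. We show that
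\begin{equation}\label{decay}
\omega_j\le\theta^j\quad\mbox{for all }j\ge-1 .
\end{equation}
This is clear for $j\le0$. Assume that it holds up to some index $j\ge0$.

Let $w$ be either $u-\einf_{U_j}u$ or $\esup_{U_j}u-u$. It solves \eqref{MProb} with right-hand
side $\pm f$ and the correspondingly modified initial value. We apply Theorem \ref{harnack} to $w$
with $x_0=x_1$, $r=2r_{j+1}$ and $t_0=t_1-\Phi(4r_{j+1})$. By \eqref{doubling},
\[
16\,h_{j+1}\le t_1-t_0\le h_j/4,\qquad\mbox{so that}\qquad U_{j+1}\subset Q_+\subset U\subset U_j .
\]
For $x\in B(x_1,r_j)$ we have $w^-(s,x)=0$ if $t_1-h_j<s<t_1$, and $w^-(s,x)\le\omega_{i-1}$ if
$t_1-h_{i-1}<s<t_1-h_i$ with $0\le i\le j$. Further, for $t>t_0$ and such $i$, \eqref{kk1} and
\eqref{doubling} give
\[
\int_{-\infty}^{t_1-h_i}|\dot k(t-s)|\,ds\le k(h_i/2)\le2r_i^{-2}.
\]
Since also $|f|\le\omega_{-1}r_0^{-2}$, the induction hypothesis implies
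\[
r^2\Theta\le12\sum_{i=0}^j\sigma^{2(j+1-i)}\omega_{i-1}
\le12\,\theta^j\sum_{n\ge1}(2\sigma^2)^n\le48\,\sigma^2\theta^j=\frac{\theta^j}{4C_0}.
\]
The two choices of $w$ add up to $\omega_j$, and their essential infima over $Q_+$ add up to at
most $\omega_j-\omega_{j+1}$. Summing the two inequalities \eqref{WH}, we get
$\omega_j\le C_0(\omega_j-\omega_{j+1})+\frac12\theta^j$. Hence
\[
\omega_{j+1}\le\Big(1-\frac1{C_0}\Big)\omega_j+\frac{\theta^j}{2C_0}\le\theta^{j+1},
\]
which proves \eqref{decay}.

Let $\gamma=\alpha_*/2$. Since $h_j\le1$, we have
$r_j^{-2}=k_1(h_j)\ge\mu([\gamma,1))h_j^{-\gamma}$, and thus
$\min\{h_j,r_j\}\ge c\sigma^{2j/\gamma}$ with $c=c(\mu,d)>0$. Define $\ve\in(0,1)$ by
$\sigma^{2\ve/\gamma}=\theta$. Then \eqref{decay} yields
\[
\eosc_{(t_1-\rho,t_1)\times B(x_1,\rho)}u\le C\rho^\ve\quad\mbox{for }0<\rho\le c,\
(t_1,x_1)\in V_d .
\]
For $(t,x)\in V_d$, the choice $(t_1,x_1)=(\min\{t+\rho/2,T\},x)$ gives the same bound on the
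intersection of $\Omega_T$ with the Euclidean ball of radius $\rho/2$ about $(t,x)$. The averages
of $u$ over these sets therefore converge as $\rho\to0$. Their limit agrees with $u$ a.e.\ in
$V_d$, and its values at two points at distance $\rho/4$ differ by at most $C\rho^\ve$. Together
with $|u|\le\frac12$, this proves Theorem \ref{holder}. \hfill$\square$

\begin{thebibliography}{99}
{\footnotesize
\bibitem{ACV} Allen, M.; Caffarelli, L.; Vasseur, A.: A parabolic problem with a fractional time
derivative. Arch. Ration. Mech. Anal. {\bf 221} (2016), 603--630.
\bibitem{AAKT} Armstrong, S.; Avelin, B.; Kuusi, T.; Turpeinen, A.: Coarse ellipticity and
De Giorgi-Nash-Moser theory in the optimal range. arXiv:2610.11879 (2026).
\bibitem{BG} Bombieri, E.; Giusti, E.: Harnack's inequality for elliptic differential equations
on minimal surfaces. Invent. Math. {\bf 15} (1972), 24--46.
\bibitem{BC} Brezis, H.; Cabr\'e, X.: Some simple nonlinear PDE's without solutions. Boll. Unione
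Mat. Ital. (8) {\bf 1-B} (1998), 223--262.
\bibitem{CCV} Caffarelli, L.; Chan, C.\ H.; Vasseur, A.: Regularity theory for parabolic
nonlinear integral operators. J. Amer. Math. Soc. {\bf 24} (2011), 849--869.
\bibitem{DKSZ} Dier, D.; Kemppainen, J.; Siljander, J.; Zacher, R.: On the parabolic Harnack
inequality for non-local diffusion equations. Math. Z. {\bf 295} (2020), 1751--1769.
\bibitem{GLS} Gripenberg, G.; Londen, S.-O.; Staffans, O.: {\em Volterra integral and functional
equations.} Cambridge University Press, Cambridge, 1990.
\bibitem{Kr} Kruzhkov, S.\ N.: A priori estimates and certain properties of the solutions of
elliptic and parabolic equations. Mat. Sb. {\bf 65} (1964), 522--570.
\bibitem{KRZ} Kubica, A.; Ryszewska, K.; Zacher, R.: H\"older continuity of weak solutions to
evolution equations with distributed order fractional time derivative. arXiv:2305.15034 (2023).
\bibitem{KRZ2} Kubica, A.; Ryszewska, K.; Zacher, R.: H\"older regularity for nonlocal in time
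subdiffusion equations with general kernel. arXiv:2409.04841 (2024).
\bibitem{Li} Lions, J.-L.: {\em \'Equations diff\'erentielles op\'erationnelles et probl\`emes
aux limites.} Springer, Berlin, 1961.
\bibitem{LSW} Littman, W.; Stampacchia, G.; Weinberger, H.\ F.: Regular points for elliptic
equations with discontinuous coefficients. Ann. Scuola Norm. Sup. Pisa (3) {\bf 17} (1963),
43--77.
\bibitem{Mo} Moser, J.: A Harnack inequality for parabolic differential equations. Comm. Pure
Appl. Math. {\bf 17} (1964), 101--134.
\bibitem{RZ} Ryszewska, K.; Zacher, R.: On the Harnack inequality for time-fractional and more
general non-local in time subdiffusion equations. arXiv:2510.17992 (2025).
\bibitem{Si} Silvestre, L.: H\"older estimates for solutions of integro-differential equations
like the fractional Laplace. Indiana Univ. Math. J. {\bf 55} (2006), 1155--1174.
\bibitem{St} Stampacchia, G.: Le probl\`eme de Dirichlet pour les \'equations elliptiques du
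second ordre \`a coefficients discontinus. Ann. Inst. Fourier {\bf 15} (1965), 189--258.
\bibitem{Zode} Zacher, R.: A weak Harnack inequality for fractional differential equations.
J. Integral Equations Appl. {\bf 19} (2007), 209--232.
\bibitem{Za2} Zacher, R.: Boundedness of weak solutions to evolutionary partial
integro-differential equations with discontinuous coefficients. J. Math. Anal. Appl. {\bf 348}
(2008), 137--149.
\bibitem{ZWH} Zacher, R.: Weak solutions of abstract evolutionary integro-differential equations
in Hilbert spaces. Funkcial. Ekvac. {\bf 52} (2009), 1--18.
\bibitem{base} Zacher, R.: A weak Harnack inequality for fractional evolution equations with
discontinuous coefficients. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 12} (2013), 903--940.
\bibitem{Zhol} Zacher, R.: A De Giorgi--Nash type theorem for time fractional diffusion
equations. Math. Ann. {\bf 356} (2013), 99--146.
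}
\end{thebibliography}
\end{document}
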